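# A short proof of the degree-sequence theorem for dense nonregular graphs of maximum spectral radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Yang determined the degree sequence of the connected nonregular $n$-vertex graphs of maximum degree $\Delta=n-k$ and largest spectral radius, for fixed $k\ge4$ and large $n$. We give a short, self-contained proof that works by summing the eigenvalue equation over a few vertex sets. The same argument proves the theorem in the whole range $(\frac12+\eta)n\le\Delta\le n-3$, for any fixed $\eta>0$ and large $n$.

## 1. Introduction

Let $\mathcal C(n,\Delta)$ be the set of connected nonregular simple graphs with $n$ vertices and maximum degree $\Delta$. Call $G\in\mathcal C(n,\Delta)$ *extremal* if its adjacency spectral radius $\rho(G)$ is the largest in this set. In a degree sequence, $\Delta^m$ denotes $m$ entries equal to $\Delta$.

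### Previous results

Liu and Li [6] conjectured that, for $3\le\Delta\le n-2$, extremal graphs have degree sequence $(\Delta^{n-1},\Delta-1)$ or $(\Delta^{n-1},\Delta-2)$, according as $n\Delta$ is odd or even. L. Liu [7] proved this for $\Delta=3,4$ and proposed a modified conjecture for fixed $\Delta$ and large $n$. Fan, Kang and Chen [2] proved the modified conjecture for odd $\Delta$. For fixed $\Delta$, the asymptotics of the largest spectral radius are determined in [1, 2, 4].

At the dense end, Huang, Liu and Yang [3] found the extremal graphs for $\Delta=n-2$, $n\ge5$, and for $\Delta=n-3$, $n\ge59$. The first case was obtained independently by Sun (see [5]). The best previous result in the dense case is the following.

**Theorem A (Huang and Yang [5]).** *Fix $k\ge4$, let $n$ be sufficiently large, and let $\Delta=n-k$. Every extremal graph in $\mathcal C(n,\Delta)$ has degree sequence $(\Delta^{n-1},\delta)$, where $\delta=1$ if $n$ is even and $k$ is odd, $\delta=\Delta-1$ if $n$ is odd and $k$ is even, and $\delta=2$ if $n$ and $k$ have the same parity.*

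The proof in [5] is the only one I know of. It starts from earlier structural results on extremal graphs and uses six edge-switching operations to reduce to six families of degree sequences. It then compares these families by perturbing their matrices and expanding the eigenvalues of $4\times4$ quotient matrices.

### What is new

Our proof needs no structural results, switching operations or quotient matrices. It also does not need $k$ to be fixed, so it gives a stronger statement.

**Theorem 1.** *For every $\eta\in(0,\frac12)$ there is an $n_0$ such that the following holds. If $n\ge n_0$ and $(\frac12+\eta)n\le\Delta\le n-3$, then every extremal graph in $\mathcal C(n,\Delta)$ has degree sequence*
$$
\begin{cases}
(\Delta^{n-1},\Delta-1)&\text{if $\Delta$ and $n$ are odd},\\
(\Delta^{n-1},1)&\text{if $\Delta$ is odd and $n$ is even},\\
(\Delta^{n-1},2)&\text{if $\Delta$ is even}.
\end{cases}
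$$

Taking $\eta=\frac14$ gives Theorem A for all $n\ge\max\{n_0,4k\}$, where $n_0$ does not depend on $k$.

The main tool is a formula for $\Delta-\rho(G)$ that holds whenever this gap is at most $3/n$ (Lemma 2). It decides every comparison except that between $\delta=2$ and $\delta=\Delta-2$, which an exact identity settles (Lemma 3). The cubic and the set of non-edges in that identity both occur in [5], and the observation that these non-edges break the tie is due to Huang and Yang.

We use only two outside facts. The first is the Perron–Frobenius theorem: a connected graph has a positive eigenvector for its spectral radius. The second is the Rayleigh bound: the spectral radius is at least the average degree of any subgraph.

### Notation

Throughout, $\eta$ is fixed, $n$ is large in terms of $\eta$, and implied constants depend only on $\eta$. Put $k=n-\Delta$, so that $3\le k\le(\frac12-\eta)n$.

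For $G\in\mathcal C(n,\Delta)$ with vertex set $V$, write $\rho=\rho(G)$ and
$$\varepsilon=\varepsilon(G)=\Delta-\rho .$$
Let $x$ be the positive eigenvector for $\rho$, scaled so that its largest entry is $1$, and write $x(S)=\sum_{v\in S}x_v$. The eigenvalue equation is $\rho x_v=x(N(v))$. Summing it over $V$ gives the standard identity
$$
\varepsilon\,x(V)=\sum_{v\in V}(\Delta-d(v))\,x_v. \tag{1}
$$
In particular, $\varepsilon>0$.

## 2. Two lemmas

Split the vertices of $G\in\mathcal C(n,\Delta)$ by degree:
$$U=\{v:d(v)>n/2\},\qquad L=V\setminus U,\qquad \ell=|L|.$$
Let $d_U(v)=|N(v)\cap U|$, and define the nonnegative integers
$$
c_v=\begin{cases}\Delta-d_U(v)&(v\in U),\\ d_U(v)&(v\in L),\end{cases}
\qquad t=\sum_{v\in U}c_v,\qquad b=\sum_{v\in L}c_v,\qquad q=\sum_{v\in V}c_v^2 .
$$
Thus $b$ is the number of edges between $U$ and $L$. If $e(U)$ is the number of edges inside $U$, then
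$$
t=b+\sum_{v\in U}(\Delta-d(v))=\Delta(n-\ell)-2e(U). \tag{2}
$$
If $\ell\ge1$, then $t\ge b\ge1$, because $G$ is connected and $U\neq\emptyset$. If $\ell=0$, then $t\ge1$, because $G$ is nonregular.

**Lemma 2.** *If $G\in\mathcal C(n,\Delta)$ and $\varepsilon\le3/n$, then $t,q=O(1)$, and*
$$
x_v=\frac{d_U(v)}{\Delta}+O(n^{-2})\quad\text{for all }v\in V, \tag{3}
$$
$$
(n-\ell)\,\varepsilon=t-\frac q\Delta+O(n^{-2}). \tag{4}
$$

*Proof.* Put $y_v=1-x_v\in[0,1)$, and choose a vertex $p$ with $x_p=1$. Since $\Delta-1<\rho=x(N(p))\le d(p)$, we have
$$d(p)=\Delta\qquad\text{and}\qquad y(N(p))=\varepsilon.$$

*Step 1: $x$ is large on $U$ and small on $L$.* Apart from $p$, exactly $k-1$ vertices lie outside $N(p)$. Hence $y(V)\le\varepsilon+k-1\le k$. For $v\in U$ it follows that
$$nx_v\ge\rho x_v=d(v)-y(N(v))\ge n/2-k\ge\eta n,$$
so $x_v\ge\eta$. For $v\in L$ we have $\Delta-d(v)\ge\eta n$, so (1) gives $x(L)\le3/(\eta n)$.

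*Step 2: $t$ and $q$ are bounded.* Summing the eigenvalue equation over $U$ gives $\rho\,x(U)=\sum_{v\in V}d_U(v)x_v$, that is,
$$
\varepsilon\,x(U)=\sum_{v\in U}c_vx_v-\sum_{v\in L}c_vx_v. \tag{5}
$$
The left side is at most $3$. By Step 1 and $b\le t$, the right side is at least $t\eta-t\,x(L)\ge t\eta/2$. Hence $t\le6/\eta$, and $q\le t^2+b^2=O(1)$.

*Step 3: $x$ is close to $1$ on $U$.* For any $v\in V$, the eigenvalue equation can be written as
$$
\rho x_v=d_U(v)-y(N(v)\cap U)+x(N(v)\cap L). \tag{6}
$$
For $v\in U$ this implies $\rho y_v\le c_v+y(U)$. Sum this inequality over the at most $k$ vertices of $U\setminus N(p)$. Since $y(N(p))=\varepsilon$, we get
$$\rho\,\bigl(y(U)-\varepsilon\bigr)\le t+k\,y(U).$$
As $\rho-k\ge\eta n$ and $\rho\varepsilon\le3$, it follows that $y(U)\le(t+3)/(\eta n)$.

We now know that $y(U)$, $x(L)$ and $\varepsilon$ are all $O(1/n)$. So (6) gives $\Delta x_v=d_U(v)+O(1/n)$, which is (3).

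By (3), $x_v=1-c_v/\Delta+O(n^{-2})$ on $U$ and $x_v=c_v/\Delta+O(n^{-2})$ on $L$. The right side of (5) is therefore $t-q/\Delta+O(n^{-2})$. The left side is $\varepsilon(n-\ell-y(U))=(n-\ell)\varepsilon+O(n^{-2})$. This proves (4). ∎

**Lemma 3.** *Let $G\in\mathcal C(n,\Delta)$ have degree sequence $(\Delta^{n-1},\delta)$, and let $z$ be its vertex of degree $\delta$. Let $P$ be the set of nonadjacent pairs $(v,w)$ with $v\in N(z)$ and $w\notin N(z)$, and put $D=\sum_{(v,w)\in P}(x_w-x_v)$. Then*
$$
\varepsilon(\Delta-\varepsilon)(n-\varepsilon)=(\Delta-\delta)\Bigl(\delta-\frac{D}{x(V)}\Bigr).
$$

*Proof.* For $v\in N(z)$, the set $V\setminus N(v)$ has $k$ elements, so
$$x(V)-(\rho+k)x_v=\sum_{w\notin N(v)}(x_w-x_v).$$
Sum over $v\in N(z)$. The terms with $w\in N(z)$ cancel by antisymmetry, and we get
$$\delta\,x(V)-(\rho+k)\rho\,x_z=D.$$
By (1), $x_z=\varepsilon\,x(V)/(\Delta-\delta)$. Substitute this, together with $\rho=\Delta-\varepsilon$ and $\rho+k=n-\varepsilon$. ∎

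## 3. Proof of Theorem 1

### A comparison graph

We first check that some $H\in\mathcal C(n,\Delta)$ has the degree sequence in the theorem.

Suppose $m>\Delta$ and $m\Delta$ is even. On $\mathbb Z_m$, join each $i$ to $i\pm1,\dots,i\pm\lfloor\Delta/2\rfloor$, and also to $i+m/2$ if $\Delta$ is odd. This graph is connected and $\Delta$-regular. For even $r$ with $0<r<\Delta$, delete the edges $\{1,2\},\{3,4\},\dots,\{r-1,r\}$ and join a new vertex to $1,\dots,r$. The resulting graph $F(m,r)$ is connected and has degree sequence $(\Delta^m,r)$.

- If $\Delta$ and $n$ are odd, let $H=F(n-1,\Delta-1)$.
- If $\Delta$ is odd and $n$ is even, let $H$ be $F(n-2,\Delta-1)$ with a leaf attached to the vertex of degree $\Delta-1$.
- If $\Delta$ is even, let $H=F(n-1,2)$.

In these three cases $H$ has $(t,\ell)=(1,0)$, $(1,1)$ and $(2,1)$, respectively. By (2), its subgraph induced on $U$ has average degree $\Delta-t/(n-\ell)$. Hence $\varepsilon(H)\le2/(n-1)\le3/n$.

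Now let $G$ be extremal. Then $\varepsilon(G)\le\varepsilon(H)$, so Lemma 2 applies to both graphs. By (4),
$$t(G)\le n\varepsilon(G)+O(1/n)\le n\varepsilon(H)+O(1/n)=t(H)+O(1/n).$$
Since $t$ is an integer, $1\le t(G)\le t(H)$. By (2), $t(G)$ is even when $\Delta$ is even. So $t(G)=1$ if $\Delta$ is odd, and $t(G)=2$ if $\Delta$ is even.

### The graphs with $t\le2$

Put $j=\min\{\ell,2\}$. Since $(n-j)\varepsilon\ge(n-\ell)\varepsilon$, multiplying (4) by $n/(n-j)$ gives
$$
n\varepsilon\ge t+\frac{tj}{n}-\frac q\Delta+O(n^{-2}),\qquad\text{with equality if }\ell\le2. \tag{7}
$$
The table lists all possibilities with $t\le2$. Its last column is read from (7).

| Row | $t$ | $\ell$ | Degree sequence | $q$ | $n\varepsilon$, up to $O(n^{-2})$ |
|---|---|---|---|---|---|
| 1 | $1$ | $0$ | $(\Delta^{n-1},\Delta-1)$ | $1$ | $1-1/\Delta$ |
| 2 | $1$ | $1$ | $(\Delta^{n-1},1)$ | $2$ | $1+1/n-2/\Delta$ |
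| 3 | $1$ | $\ge2$ | not needed | $2$ | $\ge1+2/n-2/\Delta$ |
| 4 | $2$ | $0$ | $(\Delta^{n-1},\Delta-2)$ | $4$ | $2-4/\Delta$ |
| 5 | $2$ | $0$ | $(\Delta^{n-2},\Delta-1,\Delta-1)$ | $2$ | $2-2/\Delta$ |
| 6 | $2$ | $1$ | $(\Delta^{n-1},2)$ | $6$ | $2+2/n-6/\Delta$ |
| 7 | $2$ | $1$ | $(\Delta^{n-2},\Delta-1,1)$ | $\le5$ | $\ge2+2/n-5/\Delta$ |
| 8 | $2$ | $\ge2$ | not needed | $\le6$ | $\ge2+4/n-6/\Delta$ |

The degree sequences follow from (2): the numbers $\Delta-d(v)$, $v\in U$, sum to $t-b$, and if $\ell=1$ the vertex of $L$ has degree $b\in\{1,\dots,t\}$.

For the values of $q$, note that the nonzero $c_v$ form a partition of $t$ on $U$ and a partition of $b$ on $L$. If some vertex of $L$ has $c_v=2$, then its two neighbours in $U$ each have $c$-value $1$, so $q=4+1+1=6$. Otherwise $q\le t^2+b$, with equality when $t=1$. Rows 4 and 5 are immediate.

### Odd $\Delta$

Here $G$ is in one of rows 1–3, and $H$ is in row 1 or 2. The bound in row 3 exceeds the value in row 2 by $1/n$. It exceeds the value in row 1 by
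$$\frac2n-\frac1\Delta=\frac{2\Delta-n}{n\Delta}\ge\frac{2\eta}{n}.$$
Since $\varepsilon(G)\le\varepsilon(H)$, the graph $G$ is not in row 3. By (2), $n-\ell$ is odd. So $G$ is in row 1 if $n$ is odd and in row 2 if $n$ is even, as claimed.

### Even $\Delta$

Here $G$ is in one of rows 4–8, and $H$ is in row 6. The entries in rows 5, 7 and 8 exceed the value in row 6 by at least $1/n$. So $G$ is in row 4 or row 6.

Suppose that $G$ is in row 4. We apply Lemma 3 to both graphs, writing $\varphi(s)=s(\Delta-s)(n-s)$. Note that $z$ belongs to no pair in $P$.

*In $H$* we have $\delta=2$ and $L=\{z\}$. Each of the two neighbours of $z$ is nonadjacent to $k-1$ other vertices, at most one of which lies in $N(z)$. Hence $|P|\ge2(k-2)$. For $(v,w)\in P$ we have $d_U(v)=\Delta-1$ and $d_U(w)=\Delta$, so (3) gives $x_w-x_v\ge1/(2\Delta)$. Thus $D\ge(k-2)/\Delta$. Since $x(V)\le n$, Lemma 3 gives
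$$
\varphi(\varepsilon(H))\le2(\Delta-2)-\frac{k-2}{2n}.
$$

*In $G$* we have $\delta=\Delta-2$ and $L=\emptyset$. By (3), $x_w-x_v=O(n^{-2})$ for all $(v,w)\in P$. Each such $w$ is nonadjacent to $z$, so it is nonadjacent to at most $k-2$ vertices of $N(z)$. Hence $|P|\le n(k-2)$ and $D=O((k-2)/n)$. Since $x(V)\ge\rho\ge n/2$, Lemma 3 gives
$$
\varphi(\varepsilon(G))=2(\Delta-2)+O\Bigl(\frac{k-2}{n^2}\Bigr).
$$

As $k\ge3$, we obtain $\varphi(\varepsilon(G))>\varphi(\varepsilon(H))$ for large $n$. But $\varphi$ is increasing on $(0,1]$, since there
$$\frac{\varphi'(s)}{\varphi(s)}=\frac1s-\frac1{\Delta-s}-\frac1{n-s}>0.$$
This contradicts $\varepsilon(G)\le\varepsilon(H)$. Hence $G$ is in row 6 and has degree sequence $(\Delta^{n-1},2)$. ∎

**Remark.** Rows 1, 2 and 6 also give the largest spectral radius in $\mathcal C(n,\Delta)$, with error $O(n^{-3})$, throughout the range of Theorem 1.
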